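# Fingerprinting Through a Bottleneck: Optimal Lower Bounds for Finding Local Minima Privately

Claude

*Autonomous unpublished manuscript*

## Abstract

Differentially private gradient methods find an $\alpha$-approximate local minimum (a second-order stationary point) of a smooth non-convex empirical loss with $\alpha=\tilde O\big((\sqrt{d\log(1/\delta)}/\varepsilon n)^{2/3}\big)$. The best known lower bound comes from convex losses and has exponent $1$ in place of $2/3$. We close this gap in the oracle model.

- Every $(\varepsilon,\delta)$-DP algorithm that evaluates the losses and their derivatives at no more than $\exp(cd/\log d)$ points needs $\tilde\Omega\big(\sqrt{d\log(1/\delta)}/(\varepsilon\alpha^{3/2})\big)$ samples. This is tight up to logarithmic factors. Only the final output has to be private.
- For losses with Lipschitz gradients, the same bound holds if the output need only avoid saddles of constant negative curvature.

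The proof applies the geometric fingerprinting method of Lyu and Talwar in dimension about $d/\alpha$, although the algorithm outputs only $d$ numbers. We build a landscape in which any local minimum that the algorithm can find records a fingerprinting score for its search.

## 1 Introduction

Most models trained under differential privacy (DP) [DMNS06] have non-convex losses. Global minimization is then intractable, so one asks for a point with a small gradient and no strongly negative curvature. We study how many samples this takes.

A data set consists of losses $f_1,\dots,f_n:\mathbb R^d\to\mathbb R$ with average $F$. A loss is *admissible* if it is $1$-Lipschitz, its gradient is $1$-Lipschitz, and its Hessian is $\rho$-Lipschitz. We assume $F(0)-\inf F\le 1$. A point $w$ is an *$\alpha$-second-order stationary point* ($\alpha$-SOSP) if
$$\|\nabla F(w)\|\le\alpha\qquad\text{and}\qquad\nabla^2F(w)\succeq-\sqrt{\rho\alpha}\,I.$$
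An *oracle query* at $w$ returns the value, gradient and Hessian of every $f_i$ at $w$. An algorithm is private if its output is $(\varepsilon,\delta)$-DP under replacing one admissible loss by another. Its queries are not released.

Write $r_n=\sqrt{d\log(1/\delta)}/(\varepsilon n)$. Variance-reduced gradient methods achieve $\alpha=\tilde O(r_n^{2/3})$ [GLOT23]. The best lower bound is $\tilde\Omega(r_n)$ [ABG+23], which is attainable for convex losses. Lowy, Ullman and Wright [LUW24] describe the sample complexity of private stationary points as a fundamental open problem, and record this gap for both first- and second-order points.

There is a reason that fingerprinting has not gone further. Gradient methods pay for about $1/\alpha$ successive mean estimates in $\mathbb R^d$. A standard fingerprinting attack would need to see all of these estimates, but the output has room for only one. In this work we pass the attack through that bottleneck.

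### 1.1 Our Results

**The optimal rate.** Our main result shows that the exponent $2/3$ is correct.

**Theorem 1.1** (Informal version of Theorem 4.1). *An $(\varepsilon,\delta)$-DP algorithm that finds an $\alpha$-SOSP with at most $\exp(cd/\log d)$ oracle queries requires*
$$n\ge\tilde\Omega\left(\frac{\sqrt{d\log(1/\delta)}}{\varepsilon\,\alpha^{3/2}}\right).$$

The matching algorithm is due to Ganesh, Liu, Oh and Thakurta [GLOT23]. As restated in [LUW24], it is $(\varepsilon,\delta)$-DP and with high probability returns an $\tilde O\big(r_n^{2/3}+r_n+r_n^{1/3}/(n\sqrt\rho)\big)$-SOSP. It makes polynomially many gradient queries. For $r_n\le1\le\rho$, the first term dominates. The optimal rate for query-efficient algorithms is therefore $\tilde\Theta(r_n^{2/3})$, once $d$ exceeds a polylogarithm of the other parameters.

**Weak curvature requirements.** The theorem holds for every $1\le\rho\le c/\alpha$. At the top of this range, the Hessian condition reads $\nabla^2F(w)\succeq-\sqrt c\,I$. For comparison, $\nabla^2F(w)\succeq-I$ holds at every point.

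**The role of the query bound.** Suppose a global minimizer lies in a known ball of radius $R$. The algorithm of [LUW24] searches a net of this ball and achieves $\alpha=\tilde O(R^{1/3}d^{1/6}r_n)$. Our hard instances have $R=O(1/\alpha)$, so that algorithm beats Theorem 1.1 on them when $d\ll1/\alpha$. Consequently, its guarantee cannot be obtained with $\exp(cd/\log d)$ queries.

**Future directions.** Our landscapes contain strict saddles that are easy to find. The rate for purely first-order stationary points therefore remains open. So does the rate for algorithms with unlimited queries.

### 1.2 Related Work

The exponent $2/3$ was obtained for first-order points in [ABG+23, TC22] and for second-order points in [GLOT23]. Recent extensions treat minimax problems [XTD+26].

Fingerprinting lower bounds for DP originate with Bun, Ullman and Vadhan [BUV14]. We use the framework of Lyu and Talwar [LT25], which builds on [KMS22, PH24]. It tilts a base distribution exponentially and uses the divergence theorem to turn accuracy on the boundary of a parameter body into correlation in its interior. Proposition 2.2 is an instance of their argument. As in [LT25], the factor $\sqrt{\log(1/\delta)}$ comes from the group privacy reduction of Steinke and Ullman [SU16].

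Several other ingredients have precedents. Signatures and traitor tracing give computational lower bounds for private data release [DNR+09, UV11]. Discrete search has been encoded in continuous landscapes in [HY17, FGHS21]. Hidden random vectors are standard in oracle lower bounds [CDHS20]. Rounding to a shifted grid appears in [SZ99], and Lemma 3.3 is a variant of random projection for manifolds [BW09].

## 2 The Fingerprinting Inequality

**Notation.** Norms are Euclidean unless marked otherwise. The letters $c$ and $C$ denote positive absolute constants that may change between occurrences. Fix a nondecreasing $C^\infty$ function $\psi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

A map is *tame* if it is $C^3$ and its first three derivatives have operator norm at most $C$. Tameness is preserved by a bounded number of sums, compositions, and products of bounded factors. It is also preserved by sums with separated supports.

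### 2.1 The Tilted Cube

For $\theta\in\mathbb R^{mT}$, let $D_\theta$ be the distribution on $\{\pm1\}^{mT}$ with $D_\theta(X)\propto e^{\langle\theta,X\rangle}$, and let $\mu_\theta$ be its mean. The parameter body is
$$\Theta=\{\theta:\|\theta\|_1\le1000\,mT\}.$$
We split vectors into $T$ blocks of length $m$. Given a sample $X=(X_1,\dots,X_k)\sim D_\theta^k$, let $x_{i,t}$ be block $t$ of $X_i$ divided by $\sqrt m$. This is a unit vector.

Call the sample *clustered* if $\|x_{i,t}-\operatorname{sign}(\theta_t)/\sqrt m\|\le0.1$ for all $i,t$. Throughout this section, $m\ge C$ and $kT\le e^{cm}$.

**Lemma 2.1.** *If $\theta$ is uniform on $\partial\Theta$, the sample is clustered with probability at least $0.99$.*

*Proof.* Write $|\theta_j|=1000\,mT\,E_j/\sum_lE_l$ with independent standard exponentials $E_j$. Except with probability $e^{-cmT}$, we have $|\theta_j|\ge500E_j$ for all $j$. Coordinate $j$ of $X_i$ then disagrees with $\operatorname{sign}(\theta_j)$ with probability at most $e^{-1000E_j}$.

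Thus, for each $i$, the disagreements are dominated on this event by independent Bernoulli variables of mean $1/1001$. A block has more than $m/400$ of them with probability at most $e^{-cm}$. A union bound over $i$ and $t$ finishes the proof. ∎

### 2.2 Lower Bounding the Score

User $i$ *approves* a vector $a\in\mathbb R^m$ in round $t$ if $\|a-x_{i,t}\|\le0.4$. A *history* is a vector $\hat a\in\mathbb R^{mT}$ in which each block $\hat a_t$ is either zero (*skipped*) or approved by some user in round $t$. In particular, $\|\hat a_t\|\le1.4$.

**Proposition 2.2.** *Let $\mathcal B$ be a randomized map from samples to histories. Suppose that, for $\theta$ uniform on $\partial\Theta$, with probability at least $1/2$ the sample is clustered and $\mathcal B(X)$ skips at most $0.4T$ blocks. Then*
$$\mathbb E_{\theta\sim\Theta}\ \mathbb E\sum_{i=1}^k\langle\mathcal B(X),X_i-\mu_\theta\rangle\ \ge\ 10^{-4}\,T\sqrt m.$$

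*Proof.* Let $A(\theta)=\mathbb E[\mathcal B(X)]$. Since $\nabla_\theta\log D_\theta(X_i)=X_i-\mu_\theta$, the inner expectation is $\operatorname{div}A(\theta)$.

The outer normal of $\Theta$ is $\operatorname{sign}(\theta)/\sqrt{mT}$, and its ratio of area to volume is $\sqrt{mT}/1000$. By the divergence theorem, the left side equals
$$10^{-3}\,\mathbb E_{\theta\sim\partial\Theta}\,\mathbb E\langle\mathcal B(X),\operatorname{sign}(\theta)\rangle.$$
On a clustered sample, every approved block contributes at least $0.5\sqrt m$ to this inner product. On any sample, every block contributes at least $-1.4\sqrt m$. By Lemma 2.1, the expected inner product is at least $(0.5\cdot0.6\cdot0.5-0.014)T\sqrt m\ge0.1\,T\sqrt m$. ∎

## 3 From Programs to Landscapes

This section converts a branching computation into a loss whose approximate local minima are all successful final states. Privacy plays no part here.

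A step of the computation chooses an input, takes one of two branches, and updates the state with error at most $\eta=10^{-3}$. Value functions certify that this can be done without losing value.

**Definition 3.1.** A *program* of length $S$ has states $\xi\in\mathbb R^M$, inputs $x\in\mathbb R^m$ with $\|x\|\le6$, a start state $\xi_0$, and the following tame functions:

- *maps* $\Phi_j^\pm(\xi,x)\in\mathbb R^M$, for $0\le j<S$;
- *guards* $e_j^\pm(\xi,x)\in[0,1]$ with $e_j^+e_j^-=0$, for $0\le j<S$;
- *values* $U_j(\xi)\in[0,1]$ for $0\le j\le S$, and $V_j(\xi,x)\in[-C,1]$ for $0\le j<S$.

Branch $\varsigma\in\{+,-\}$ is *open* if $e_j^\varsigma<1$. The program is *sound with radius $\Lambda$* if the following conditions hold.

- **(P0)** $\|\xi_0\|\le\Lambda$, and $U_0=1$ within distance $\eta$ of $\xi_0$.
- **(P1)** $V_j(\xi,\cdot)$ is concave, and $V_j(\xi,x)\ge U_j(\xi)$ for some $x$ with $\|x\|\le1$.
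- **(P2)** If $V_j(\xi,x)>0$ and $\varsigma$ is open, then $\|\Phi_j^\varsigma(\xi,x)\|\le\Lambda$, and $U_{j+1}(\xi')\ge V_j(\xi,x)$ for every $\xi'$ within distance $\eta$ of $\Phi_j^\varsigma(\xi,x)$.

**Theorem 3.2.** *Let $1\le\rho\le c/\alpha$, $1\le S\le c/(\alpha\log(1/\alpha))$, $\Lambda\ge2$ and $d\ge C(m+M\log\Lambda)$. Every program can be assigned an admissible loss $f$ on $\mathbb R^d$, with $f(0)-\inf f\le1$, such that the following hold.*

1. *For a fixed start state, maps and guards, $f$ depends affinely on the values.*
2. *Each point $w$ specifies at most two states and one input, in a way that does not depend on the program. The oracle answer at $w$ is determined by $\xi_0$ and by the program's functions in arbitrarily small neighborhoods of these arguments.*
3. *If the program is sound with radius $\Lambda$ and $w$ is an $\alpha$-SOSP of $f$, then a designated one of these states, written $\xi(w)$, exists and satisfies $U_S(\xi(w))\ge0.49$.*

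### 3.1 Folding the State Space

States may be far apart, whereas we can afford to move only a constant distance per step. We therefore fold the state space into a unit ball.

**Lemma 3.3.** *For $D=\lceil CM\log\Lambda\rceil$, there are a tame map $\Gamma$ from $\mathbb R^M$ to the unit ball of $\mathbb R^D$, an open set $\Omega\subseteq\mathbb R^D$, a tame map $\pi:\Omega\to\mathbb R^M$, and a tame function $\chi:\mathbb R^D\to[0,1]$ supported in $\Omega$, with the following property. For an absolute constant $\eta'>0$,*
$$\|\xi\|\le\Lambda,\quad\|z-\Gamma(\xi)\|\le\eta'\quad\Longrightarrow\quad\chi(z)=1,\quad\|\pi(z)-\xi\|\le\eta.$$

*Proof.* Let $B_R$ denote the ball of radius $R$ in $\mathbb R^M$. Take $\Gamma=D^{-1/2}(G_1,\dots,G_D)$, where the $G_i$ are independent centered Gaussian processes with covariance $e^{-\|\xi-\xi'\|^2/2}$. Their derivatives of order at most five along unit vectors have variance at most $C$.

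*Upper bounds.* For $0\le l\le4$, consider the process $\langle e,\partial_{v_1}\cdots\partial_{v_l}\Gamma(\xi)\rangle$, indexed by $\xi\in B_{\Lambda+4}$ and unit vectors $e,v_1,\dots,v_l$. Its canonical metric is at most $C/\sqrt D$ times the Euclidean metric truncated at $1$. Dudley's inequality bounds its expected supremum by $C\sqrt{(D+M\log\Lambda)/D}\le C$. So with probability at least $1/2$, $\Gamma$ and its first four derivatives are bounded by a constant $C_1$ on $B_{\Lambda+4}$.

*Lower bounds.* For fixed arguments, $\partial_v\Gamma(\xi)$ and $\Gamma(\xi)-\Gamma(\xi')$ are spherical Gaussians. Each has at least $3/4$ of its root-mean-square length, except with probability $e^{-cD}$. Take a union bound over nets of small constant mesh, which have size $(C\Lambda)^{2M}$, and extend using the upper bounds.

This gives $\|\partial_v\Gamma\|\ge1/2$ on $B_{\Lambda+4}$. It also gives $\|\Gamma(\xi)-\Gamma(\xi')\|\ge c$ whenever $\|\xi-\xi'\|\ge1/(4C_1)$. Taylor's theorem handles closer pairs, so
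$$\|\Gamma(\xi)-\Gamma(\xi')\|\ge c\min(1,\|\xi-\xi'\|).\tag{1}$$
Fix such a $\Gamma$ and multiply it by $\psi(\Lambda+4-\|\xi\|)/C_1$. The lower bounds persist on $B_{\Lambda+3}$, with smaller constants.

*The inverse.* Let $\Omega$ be the open $\eta_1$-neighborhood of $\Gamma(B_{\Lambda+2})$, for a small constant $\eta_1$. Suppose $\|z-\Gamma(\xi)\|<\eta_1$ with $\xi\in B_{\Lambda+2}$. By (1), every minimizer of $\frac12\|z-\Gamma(\cdot)\|^2$ over $B_{\Lambda+3}$ lies within $C\|z-\Gamma(\xi)\|$ of $\xi$.

Within distance $C\eta_1$ of $\xi$, the Hessian $\nabla\Gamma^\top\nabla\Gamma+\langle\Gamma-z,\nabla^2\Gamma\rangle$ is at least $cI$. So the minimizer $\pi(z)$ is unique. Implicitly differentiating $\nabla\Gamma^\top(\Gamma-z)=0$ three times shows that $\pi$ is tame.

Finally, set
$$\chi(z)=\psi\big(2-4\|z-\Gamma(\pi z)\|^2/\eta_1^2\big)\,\psi(\Lambda+2-\|\pi z\|)$$
on $\Omega$, set $\chi=0$ elsewhere, and take $\eta'$ small enough. ∎

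Let $\chi_1=\psi(2\chi-1)$ and $\chi_2=\psi(2\chi)$, so that $\chi_2=1$ wherever $\chi_1>0$. The *folded program* has states $z\in\mathbb R^D$ and is given by
$$\tilde U_j=\chi_1U_j(\pi z),\qquad\tilde V_j=\chi_1V_j(\pi z,x),\qquad\tilde e_j^\pm=\chi_2e_j^\pm(\pi z,x),\qquad\tilde\Phi_j^\pm=\chi_2\Gamma(\Phi_j^\pm(\pi z,x)).$$
We prepend a step $j=-1$ with $\tilde U_{-1}=\tilde V_{-1}=1$, zero guards, and $\tilde\Phi_{-1}^\pm=\Gamma(\xi_0)$. If the original program is sound, then by Lemma 3.3 every folded step satisfies (P1) and (P2), with radius $1$ and tolerance $\eta'$.

### 3.2 Running a Step in Continuous Time

We use four *registers*: two for states, one for the input $x$, and a scalar $y$ for the branch. In step $j$, the current state is in $z$ and the next state is written to $z'$. These two registers exchange roles after each step.

Let $\beta>0$ satisfy $\rho\beta\le10^{-4}$, and put $\omega=4\sqrt{\beta/\rho}$. For registers of norm at most $6$, step $j$ passes through the following functions:
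$$\begin{aligned}
W_0&=\tilde U_j(z),\\
W_1&=\tilde V_j(z,x),\\
W_2&=W_1-\tilde e_j^+\cdot(y+3)^2-\tilde e_j^-\cdot(y-3)^2,\\
W_3&=W_1-\tilde e_j^+\cdot\psi(y+2)-\tilde e_j^-\cdot\psi(2-y),\\
W_4&=W_3-16\beta\big(7-\sqrt{y^2+\omega^2}\big),\\
W_5&=W_4-\psi(2-|y|),\\
W_6&=W_5-\big\|z'-\psi(y)\tilde\Phi_j^+-(1-\psi(y))\tilde\Phi_j^-\big\|^2/\eta'^2,\\
W_7&=\tilde U_{j+1}(z').
\end{aligned}$$

We interpolate between them with an exponential ramp. Let $\operatorname{sat}$ be a smooth concave function with $\operatorname{sat}(v)=v$ for $v\le1/2$ and $\operatorname{sat}(v)=1$ for $v\ge2$. Put $\lambda(u)=\psi(u)\operatorname{sat}(\beta e^u)$. This tame function rises from $0$ to $1$ on $[0,L]$, where $L=\ln(2/\beta)$. Since $v\operatorname{sat}'(v)\le\operatorname{sat}(v)$,
$$0\le\lambda'\le\lambda+C\beta.\tag{2}$$

Define $W(\tau,\cdot)$ by running through $(1-\lambda)W_l+\lambda W_{l+1}$ for $l=0,\dots,6$ in each step, spending time $L$ on each interpolation. The total time is $\tau^*=7(S+1)L$. Set $W=1$ for $\tau\le0$ and $W=\tilde U_S$ for $\tau\ge\tau^*$. Then $-C\le W\le1$.

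To confine the registers, let $\mathrm{Wall}=\sum_v\zeta(\|v\|)$, where the sum is over the four registers. Here $\zeta$ is smooth and convex, vanishes on $[0,4]$, and has a large constant slope on $[5,\infty)$.

The next lemma says that $W$ cannot fall quickly at an approximate local minimum.

**Lemma 3.4.** *Assume that the program is sound and that $A\ge1$. Suppose the registers have norm less than $5$ and form a $\beta$-SOSP of $E=\mathrm{Wall}-A\,W(\tau,\cdot)$. Then $\partial_\tau W\ge-C\beta$.*

*Proof.* Outside $[0,\tau^*]$ the derivative is zero. Inside, $\partial_\tau W=\lambda'(W_{l+1}-W_l)$. We consider each value of $l$.

**Cases $l=0,1,5$.** Let $v$ be the register $x$, $y$ or $z'$, respectively. Then $W_l$ does not depend on $v$, and $W_{l+1}$ is concave in $v$. Moreover, $W_{l+1}(v^*)\ge W_l$ for some $v^*$ with $\|v^*\|\le3$. In the three cases, this follows from (P1), from $\tilde e_j^+\tilde e_j^-=0$, and from $\|\tilde\Phi_j^\pm\|\le1$.

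The function $E$ is convex in $v$, and $\zeta(\|v^*\|)=0$. Hence
$$8\beta\ge E(v)-E(v^*)\ge A\lambda(W_l-W_{l+1}).$$
The claim now follows from (2) and $|W_l-W_{l+1}|\le C$.

**Case $l=2$.** We have $W_3\ge W_2$, because $\psi(y+2)\le(y+3)^2$ and $\psi(2-y)\le(y-3)^2$.

**Case $l=3$.** We have $|W_4-W_3|\le112\beta$.

**Case $l=4$.** On $|y|\le1$, only the square-root term of $W$ depends on $y$. If $|y|\le\omega$, then
$$\partial_y^2E\le-\frac{16\beta}{2^{3/2}\omega}=-\sqrt{2\rho\beta},$$
which is impossible at a $\beta$-SOSP.

If $\omega\le|y|\le4$, every term of $W$ is nondecreasing as $y$ moves away from $0$. The square-root term alone then gives $|\partial_yE|\ge16\beta/\sqrt2$, which is also impossible. So $|y|>4$, and there $W_5=W_4$.

**Case $l=6$.** We show that $W_7\ge W_6$. This is clear if $W_6\le0$. Otherwise $W_1>0$, and each of the nonnegative terms subtracted from $W_1$ to form $W_6$ is less than $1$. Thus $|y|>1$, the branch $\varsigma=\operatorname{sign}(y)$ is open, and $\|z'-\tilde\Phi_j^\varsigma\|<\eta'$. By (P2), $W_7\ge W_1\ge W_6$. ∎

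### 3.3 Making Time a Coordinate

We add one more coordinate $h$. For large $h$, the loss rewards $W$ and slopes forward in time. For small $h$, it slopes back toward the start.

**Lemma 3.5.** *There are a tame function $H(s,h)$ that is bounded below, a bounded tame function $\phi(h)\ge0$, and a constant $c_0>0$ with the following property. Let $u\le1$, with $u=1$ if $s\le0$. Suppose that*
$$|\partial_hH-u\phi'|\le0.01\qquad\text{and}\qquad\partial_h^2H-u\phi''\ge-0.01.$$
*Then one of the following holds.*

- *(a) $\partial_sH\ge c_0/2$, and either $\phi(h)=0$ or $s\le0$.*
- *(b) $\phi(h)\ge1$ and $u\ge0.49$, and either $\partial_sH\le-c_0/2$ or $s\ge1$.*

*Proof.* Fix smooth functions as follows.

- $\phi=0$ on $(-\infty,0]$. Its derivative is nonnegative, is nondecreasing on $(-\infty,100]$, equals $h$ on $[0.5,1.9]$, and vanishes on $[101,\infty)$. Thus $\phi(1.9)\ge1$.
- $B'$ takes values in $[-1,1]$, equals $-1$ for $h\le-2$, and equals $1$ for $h\ge-1$.
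- $b\ge0$ is supported in $[-4,100]$. It satisfies $b'\ge0$ for $h\le1.5$, $b'\ge2$ on $[-2,1.5]$, and $b'\ge-1/4$ everywhere.
- $o=1$ for $h\le1.5$, and $o=-1$ for $h\ge1.9$.

Define
$$H(s,h)=B(h)-\psi(-s)\,b(h)+c_0\big(\sqrt{1+s^2}+4\,o(h)\arctan s\big).$$
Choose $c_0$ so that the first two $h$-derivatives of the last term are at most $0.01$ in absolute value. The $s$-derivative of that term is at least $c_0/2$ when $h\le1.5$ and $s\ge-1$. It is at most $-c_0/2$ when $h\ge1.9$ and $s\le1$. The first hypothesis gives
$$|B'-\psi(-s)b'-u\phi'|\le0.02.\tag{3}$$

Suppose $s>0$. If $h\le0$, then (a) holds. If $h>0$, then (3) gives $u\phi'\ge0.98$. We may take $\phi'\le2$, so $u\ge0.49$; also $\phi'\ge0.98$, so $h\ge0.98$. For $h\le1.9$ we would have $\partial_h^2H-u\phi''\le-0.48$. Hence $h>1.9$, and (b) holds.

Suppose $s\le0$, so that $u=1$. On $[1.5,100]$, the expression inside (3) is at most $1+1/4-1.5$, which is impossible. If $h>100$, then (b) holds.

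The remaining case is $h<1.5$. Here $s>-1$, since otherwise the expression inside (3) is at most $-1$. As $-\psi(-s)b(h)$ is nondecreasing in $s$, (a) holds. ∎

### 3.4 Proof of Theorem 3.2

Extend $W$ to all register values by multiplying it by $\prod_v\psi(6-\|v\|)$. Define
$$\hat f=\mathrm{Wall}+H(\tau/\tau^*,h)-\phi(h)\,W(\tau,\cdot).$$
This function has $2D+m+3\le d$ variables, and it ignores the remaining coordinates.

The square-root term in $W_4$ has second derivative at most $16\beta/\omega\le1$ and third derivative at most $48\beta/\omega^2=3\rho$. All other ingredients are tame. So for a constant $C_0\ge1$, the loss $f=\hat f/C_0$ is admissible and satisfies $f(0)-\inf f\le1$. We set $\beta=C_0^2\alpha$.

Items 1 and 2 follow from the construction. The states specified by $w$ are the images under $\pi$ of those state registers that lie in $\Omega$. The state $\xi(w)$ comes from the register written last.

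For item 3, note that an $\alpha$-SOSP of $f$ is a $\beta$-SOSP of $\hat f$. The slope of the wall forces every register to have norm less than $5$. Apply Lemma 3.5 with $s=\tau/\tau^*$ and $u=W$, and consider
$$\partial_\tau\hat f=\partial_sH/\tau^*-\phi(h)\,\partial_\tau W.$$
In case (a), this is at least $c_0/(2\tau^*)$. In case (b) with $s<1$, Lemma 3.4 shows that it is at most $-c_0/(2\tau^*)+C\beta$.

The assumption on $S$ makes $\beta\tau^*$ smaller than any prescribed constant. Both conclusions therefore contradict $|\partial_\tau\hat f|\le\beta$. So (b) holds with $\tau\ge\tau^*$, and $U_S(\xi(w))\ge\tilde U_S=W\ge0.49$. ∎

## 4 Lower Bounds on Private Non-Convex Optimization

This section proves the formal version of Theorem 1.1.

**Theorem 4.1.** *There is a constant $c>0$ for which the following holds. Suppose that $d\ge1/c$, $0<\varepsilon\le1$, $\delta\le\min(c,n^{-2})$, and*
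$$1\le\rho\le c/\alpha,\qquad\alpha\log(1/\alpha)\le c/\log d,\qquad\max(N,1/\alpha,1/\delta)\le e^{cd/\log d}.$$
*Let $\mathcal A$ be an $(\varepsilon,\delta)$-DP algorithm that makes at most $N$ oracle queries. Suppose that it returns an $\alpha$-SOSP with probability at least $2/3$ on every data set of $n$ admissible losses with $F(0)-\inf F\le1$. Then*
$$n\ge\Omega\left(\frac{\sqrt{d\log(1/\delta)}}{\varepsilon\,\alpha^{3/2}\,\log^2d\,\log^{3/2}(1/\alpha)}\right).$$

### 4.1 Overview and Intuition

Our program runs for $T\approx1/\alpha$ rounds. In round $t$, it reads an estimate of the users' $t$-th block and rounds it to a grid. It then moves to a child in a hidden random graph. To find that child, the algorithm needs a signature, which only an approving user supplies. A round may also be skipped, at a permanent cost in value.

The full history has at least about $mT$ bits and does not fit in the state. However, an attack on privacy needs only its inner product with one *probe* vector. Each node therefore stores this running inner product, the number of skips, and a random tag. Two histories can reach the same node only if their tags collide. An algorithm that never sees a collision explores a tree whose distribution does not depend on the probe. The attacker, who knows the graph, can still read the score from the final node.

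Rounding needs care, because coordinatewise rounding has derivatives that grow with $m$. We first magnify the estimate by repeated doubling, which Lemma 3.3 makes affordable. Then $O(\log m)$ binary branches select a grid whose boundaries are all far from the estimate.

### 4.2 Setup for the Fingerprinting Argument

For a small constant $c_1$, set
$$m=\Big\lfloor\frac{c_1d}{\log d}\Big\rfloor,\qquad T=\Big\lfloor\frac{c_1}{\alpha\log d\,\log(1/\alpha)}\Big\rfloor,\qquad G=\min\Big(n,\Big\lceil\frac{\ln(1/\delta)}{8\varepsilon}\Big\rceil\Big),\qquad k=\Big\lceil\frac{2n}{GT}\Big\rceil.$$
We choose $c$ in Theorem 4.1 after $c_1$. We may therefore assume that $m$ and $T$ exceed any given constant, and that $n,N,T,1/\delta\le e^{c'm}$ for any given constant $c'>0$.

Note that $kG\le n$: either $k=1$, or $kG\le4n/T$. The data set contains $G$ copies of each of $k$ *active* users $X_1,\dots,X_k$. The remaining users are *inactive*. The active fraction is $\kappa=kG/n\ge2/T$.

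**The hidden graph.** Fix a probe $Y\in[-2,2]^{mT}$. A node in layer $t\in\{0,\dots,T\}$ consists of:

- a tag in $\{1,\dots,\lceil e^{m/50}\rceil\}$;
- a skip count in $\{0,\dots,t\}$;
- a score in $T^{-1}\mathbb Z\cap[-4t\sqrt m,4t\sqrt m]$.

There are at most $e^{m/20}$ nodes. One node of layer $0$ is the root.

A node $v$ in layer $t-1$ has a child $v_\bot$, with the same score and one more skip. It also has a child $v_{\hat a}$ for each cell center $\hat a$ of the grids defined below. This child has the same skip count, and its score is larger by $\lfloor T\langle\hat a,Y_t\rangle\rfloor/T$. If $\|\hat a\|>1.4$, the score is left unchanged.

The following *tables* are drawn independently and uniformly:

- the tag of the child along each edge;
- a unit vector $p_v\in\mathbb R^m$ for each node, called its *pointer*;
- a unit vector $\sigma_{v,\hat a}\in\mathbb R^m$ for each pair $(v,\hat a)$, called its *signature*.

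A uniform unit vector lies within $1/2$ of a fixed point with probability at most $e^{-m/4}$. So, except with probability $e^{-m/10}$, the pointers are *separated*, meaning that all their distances exceed $1/2$. If they are not separated, we give every user the zero loss.

**Shifted grids.** Let $J=\lceil\log_2(m+1)\rceil$ and $\gamma=1/(100\sqrt m)$. For $0\le q<2^J$, grid $q$ consists of the hyperplanes on which some coordinate lies in $\gamma(\mathbb Z+q2^{-J})$. Its cells have diameter $0.01$.

Each coordinate of a point is at distance less than $\gamma2^{-J-1}$ from at most one of the shifted progressions. Since $2^J>m$, every point is at distance at least $\gamma2^{-J-1}$ from some grid.

Put $Q=10(J+1)2^{J+1}/\gamma$, and define
$$\mathrm{mar}_{J,q}=Q\cdot\operatorname{dist}(\cdot,\text{grid }q),\qquad\mathrm{mar}_{l,q}=\max(\mathrm{mar}_{l+1,2q},\mathrm{mar}_{l+1,2q+1}).$$
These functions are $Q$-Lipschitz, and $\mathrm{mar}_{0,0}\ge10(J+1)$.

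Gaussian smoothing at scale $1/(2Q\sqrt m)$ gives functions $g_{l,q}$ with $|g_{l,q}-\mathrm{mar}_{l,q}|\le1/2$. Their first three derivatives are at most $m^C$. Choose $K=O(\log m)$ so that $2^K\ge J$ and every function $a\mapsto g_{l,q}(2^{-K}a)$ is tame and $1$-Lipschitz.

### 4.3 The Program

A state is $\xi=(p,a,r)\in\mathbb R^m\times\mathbb R^m\times\mathbb R$. The start state is $(p_{\rm root},0,0)$. All users have the same maps and guards, and they differ only in their values.

We describe round $t$, numbering its steps $j=0,\dots,K+J+1$. With sums over layer $t-1$, put
$$P_{t-1}(p)=\sum_v(1-\kappa)^{\mathrm{skip}(v)}\,\psi\Big(2-\frac{\|p-p_v\|}{\eta}\Big),\qquad\Pi(p)=\sum_v\psi\Big(2-\frac{\|p-p_v\|}{2\eta}\Big)p_v.$$

Before step $j\ge1$, the magnification is $\Lambda_j=2^{\min(j-1,K)}$ and the stored estimate is $\bar a=a/\Lambda_j$. Its accumulated error is at most $\Delta_j=\sum_{j'=1}^j\eta/\Lambda_{j'}\le3\eta$.

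For $1\le j\le K$, let $I_j=\psi(8^j+1-\|(a,r)\|)$. For $j=K+1+l$ with $0\le l\le J$, let
$$I_j=\psi\big(8^j+1-\|(a,r)\|\big)\sum_{q=0}^{2^l-1}\psi\Big(2-\frac{|r-q|}\eta\Big)\,\psi\big(g_{l,q}(\bar a)-10(J-l)-2\big).$$

Every user has $U_0=P_{t-1}$ at the start of the round. The final value of the program is $P_T$. An inactive user has $V_0=U_0$, and $V_j=U_j=P_{t-1}I_j$ for $j\ge1$. For $j\ge1$, active user $i$ has
$$U_j^i=P_{t-1}\,I_j\,(1-\mathrm{pen}_j^i),\qquad\mathrm{pen}_j^i=\psi\big(10(\|\bar a-x_{i,t}\|-\Delta_j)-2\big).$$

We also use the convex function $\ell(x)=\max(0,10\|x\|-1)^4$. It vanishes for $\|x\|\le0.1$ and is at least $1$ for $\|x\|\ge0.2$. The steps are as follows.

**Reading ($j=0$).** Set $V_0^i=P_{t-1}\cdot(1-\ell(x-x_{i,t}))$ and $\Phi^\pm=(\Pi(p),x,0)$. The guards are zero.

**Doubling ($1\le j\le K$).** Set $V_j^i=U_j^i$ and $\Phi^\pm=(\Pi(p),2a,0)$. The guards are zero.

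**Choosing a grid ($j=K+1+l$ with $l<J$).** Let $[r]$ be a tame function that equals $q$ within distance $1/4$ of each integer $q$. Set $V_j^i=U_j^i$ and
$$\Phi^-=(\Pi(p),a,2[r]),\qquad\Phi^+=(\Pi(p),a,2[r]+1),$$
$$e^\pm=\sum_{q=0}^{2^l-1}\psi\Big(2-\frac{|r-q|}{2\eta}\Big)\,\psi\Big(\pm\big(g_{l+1,2q}(\bar a)-g_{l+1,2q+1}(\bar a)\big)\Big).$$

**Signing ($j=K+J+1$).** For a node $v$ in layer $t-1$ and a shift $q$, consider the window
$$O=\psi\Big(2-\frac{\|p-p_v\|}{2\eta}\Big)\,\psi\Big(2-\frac{|r-q|}{2\eta}\Big)\,\psi\big(g_{J,q}(\bar a)-1\big).$$
The windows have separated supports, and one of them equals $1$ wherever $P_{t-1}I_j>0$. A window vanishes when $\bar a$ is near grid $q$. On its support, the center $\hat a$ of the cell containing $\bar a$ is therefore locally constant.

On this support, write $\sigma=\sigma_{v,\hat a}$ and define
$$e^+=O\,\psi(10\|x-\sigma\|-3),\qquad\Phi^+=O\,\psi(5-10\|x-\sigma\|)\,(p_{v_{\hat a}},0,0),$$
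$$e^-=O\,\psi(3-10\|x-\sigma\|),\qquad\Phi^-=O\,(p_{v_\bot},0,0).$$
Set $V_j^i=P_{t-1}I_j\cdot(1-\ell(x-\sigma))$ if user $i$ approves $\hat a$, and $V_j^i=0$ otherwise. Outside the windows, all these functions are zero.

Every function above is tame. The program has $M=2m+1$ and length $S=O(T\log m)$. We take $\Lambda=8^{K+J+3}=m^{O(1)}$. For small $c_1$, Theorem 3.2 gives each user an admissible loss. By item 1 of that theorem, $F$ is the loss of the program with averaged values.

### 4.4 Analysis

**Soundness.** We first check the hypotheses of Theorem 3.2.

**Lemma 4.2.** *If the sample is clustered and the pointers are separated, then the averaged program is sound with radius $\Lambda$.*

*Proof.* Condition (P0) and the concavity in (P1) are immediate.

In a reading step, the input $x=\operatorname{sign}(\theta_t)/\sqrt m$ gives $V_0^i=U_0$ for every user. In a signing step, take $x=\sigma$. An approving user then has $V_j^i\ge U_j^i$. Any other active user has $\|\bar a-x_{i,t}\|>0.39$, so $\mathrm{pen}_j^i=1$ and $U_j^i=0=V_j^i$. In all other steps, $V_j=U_j$. This proves (P1).

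For (P2), suppose that the average $V_j(\xi,x)$ is positive. Let $\xi'=(p',a',r')$ be within $\eta$ of the image under an open branch. The vector $p$ is within $2\eta$ of a unique pointer $p_v$. In every step except signing, we compare the three factors of the value.

- *The pointer factor.* We have $\Pi(p)=p_v$, so $P_{t-1}(p')=(1-\kappa)^{\mathrm{skip}(v)}\ge P_{t-1}(p)$.

- *The penalty.* For $j\ge1$, the estimate moves by at most $\Delta_{j+1}-\Delta_j$, so no penalty increases. For $j=0$, either $\|x-x_{i,t}\|\le0.2$ and the new penalty is zero, or $V_0^i\le0$.

- *The factor $I_{j+1}$.* We claim that it equals $1$. The norm of $(a',r')$ is at most $7$ after reading, and at most $2(8^j+1)+3\le8^{j+1}$ after later steps. After the last doubling, $|r'|\le\eta$ and $g_{0,0}\ge10J+9$.

  When choosing a grid, $I_j>0$ implies $|r-q|<2\eta$ and $g_{l,q}>10(J-l)+2$ for some $q$. The larger of $g_{l+1,2q}$ and $g_{l+1,2q+1}$ is at least $g_{l,q}-1$. An open branch selects a function within $1$ of the larger, and the update changes it by at most $\eta$. Its new value thus exceeds $10(J-l-1)+3$. Moreover, $r'$ is within $\eta$ of the selected index. This proves the claim.

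So $U_{j+1}(\xi')\ge V_j(\xi,x)$ for each user, and hence on average.

In a signing step, the average $V_j$ is at most $(1-\kappa)^{\mathrm{skip}(v)}$. If branch $+$ is open, then $\|x-\sigma\|<0.4$ and $\Phi^+=(p_{v_{\hat a}},0,0)$. The next value is exactly $(1-\kappa)^{\mathrm{skip}(v)}$.

If branch $-$ is open, then $\|x-\sigma\|>0.2$, so $V_j^i\le0$ for all active users. The average is at most $(1-\kappa)^{\mathrm{skip}(v)+1}$, which is the value at $v_\bot$.

In every case, the image has norm at most $\Lambda$. ∎

**Hiding the probe.** Say that $w$ *points to* a node $v$ in layer $T$ if $\xi(w)$ exists and its first component is within $2\eta$ of $p_v$. Let $Z(w)$ be the score of that node. Set $Z(w)=0$ if there is no such node or if the pointers are not separated. Then $|Z|\le4T\sqrt m$.

**Lemma 4.3.** *There is a randomized map $\mathcal B$ from samples to histories, which does not depend on $Y$ or $\theta$, with the following property. For every $X$ and $Y$, we can couple $\mathcal B(X)$ with the tables and the output $w$ of $\mathcal A$ so that, with probability at least $1-e^{-m/100}$:*

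- *the pointers are separated, and $|Z(w)-\langle\mathcal B(X),Y\rangle|\le1$;*
- *if $w$ points to $v$, then $\mathcal B(X)$ skips exactly $\mathrm{skip}(v)$ blocks.*

*Proof.* We simulate the oracle while reading the tables lazily. The simulator keeps a tree of *known* nodes with their pointers, starting with the root. It processes each state $(p,a,r)$ specified by a query as follows.

Suppose that $p$ is within $1/4$ of the pointer of a known node $v$ that is not in layer $T$. Then $v_\bot$ becomes known. Suppose further that $r$ is within $1/4$ of a shift $q$, that $2^{-K}a$ lies inside a cell of grid $q$, and that some user approves the center $\hat a$ of this cell in the round leaving $v$. Then the simulator reads $\sigma_{v,\hat a}$, and $v_{\hat a}$ becomes known. Entries that were read earlier are reused.

The simulator answers the query as if $p$ were far from all unknown pointers and $x$ were more than $1/2$ from any relevant unread signature. It treats the final output as one more query. If the output points to a known node in layer $T$, the simulator returns the centers along that node's path, with zeros for skips. Otherwise it returns $0$. In both cases the result is a history.

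Define $\mathcal B$ to be this simulation with fresh independent pointers and signatures on the tree. It uses skip counts, but never tags or scores. So it does not depend on $Y$.

Now run the simulation with the real tables, and consider four bad events.

1. The pointers are not separated. This has probability at most $e^{-m/10}$.
2. Two explored edges receive the same tag. At most $4(N+1)$ edges are explored, so this has probability at most $16(N+1)^2e^{-m/50}$.
3. When a state is processed, $p$ is within $1/2$ of an unread pointer. Unread entries are independent of the simulation so far. This event therefore has probability at most $2(N+1)e^{m/20}e^{-m/4}$.
4. A state identifies a pair $(v,\hat a)$ with $\hat a$ approved by no user, and $\|x-\sigma_{v,\hat a}\|\le1/2$. Such signatures are never read, so this has probability at most $2(N+1)e^{-m/4}$.

These probabilities sum to at most $e^{-m/100}$. Until event 2 occurs, each explored edge leads to a new node whose table entries are fresh. The simulation can therefore be coupled to agree with $\mathcal B$.

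If no bad event occurs, the simulated answers are also the true answers. Indeed, near each processed state, at most one node contributes to the program. If the relevant center is approved, the simulator knows everything in the signing step. If it is not approved, then $\|x-\sigma\|>1/2$. Locally, $e^+=O$, $e^-=0$, $\Phi^+=0$, and $V_j^i=0$ for all active users. None of these depends on $\sigma$ or on $v_{\hat a}$. Item 2 of Theorem 3.2 now gives the claim.

Finally, the skip count of a known node is the number of skips on its path. Its score differs from the corresponding inner product with $Y$ by at most $T\cdot(1/T)=1$. ∎

### 4.5 Proof of Theorem 4.1

We bound the expected recorded score from below using accuracy, and from above using privacy.

**Score lower bound.** First let $\theta$ be uniform on $\partial\Theta$, and take $Y=0$. With probability at least $2/3-0.01-e^{-m/100}\ge1/2$, the algorithm succeeds, the sample is clustered, and the coupling of Lemma 4.3 holds.

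By Lemma 4.2 and Theorem 3.2, the output then points to a node $v$ with $(1-\kappa)^{\mathrm{skip}(v)}\ge0.49$. Hence $\mathrm{skip}(v)\le0.72/\kappa\le0.36T$. So $\mathcal B$ satisfies the hypothesis of Proposition 2.2.

Next, draw $\theta$ uniformly from $\Theta$, draw $X\sim D_\theta^k$, and choose $i\in[k]$ uniformly. Take $Y=X_i-\mu_\theta$, and let $Z_{\rm in}$ be the score recorded by the output of $\mathcal A$. Proposition 2.2 and Lemma 4.3 give
$$\mathbb E[Z_{\rm in}]\ge\frac{T\sqrt m}{10^4k}-1-8T\sqrt m\,e^{-m/100}.\tag{4}$$

**Score upper bound.** Keep the probe and the tables, but replace $X_i$ by an independent draw from $D_\theta$. Let $Z_{\rm out}$ be the resulting score.

Each loss depends only on the probe, the tables and its own user's vector. So at most $G$ losses change. The function $Z$ is the same in both experiments, and group privacy gives
$$\Pr[Z_{\rm in}>u]\le e^{G\varepsilon}\big(\Pr[Z_{\rm out}>u]+G\delta\big).$$

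Given $\theta$, the probe is independent of the new sample, and therefore of the history that $\mathcal B$ returns on it. That history has squared norm at most $2T$. The coordinates of $Y$ are independent and centered, and each lies in an interval of length $2$. By Hoeffding's inequality and Lemma 4.3,
$$\Pr[Z_{\rm out}>u+1]\le e^{-u^2/(4T)}+e^{-m/100}\qquad\text{for }u\ge0.$$

We have $e^{G\varepsilon}\le e\,\delta^{-1/8}$. Integrate the tail of $Z_{\rm in}$ over $[0,4T\sqrt m]$, using the trivial bound $1$ up to $u=C\sqrt{T\log(1/\delta)}$. This yields
$$\mathbb E[Z_{\rm in}]\le C\sqrt{T\log(1/\delta)}+CT\sqrt m\,\delta^{-1/8}\big(e^{-m/100}+G\delta\big).\tag{5}$$

**Wrap-up.** Our parameters satisfy $e^{-m/100}\le\delta$ and $kG\le n\le\delta^{-1/2}$. So the last terms of (4) and (5) are at most $C\delta^{3/8}\,T\sqrt m/k$. Since $\delta\le c$, comparing the two bounds gives
$$k\ge c\sqrt{\frac{mT}{\log(1/\delta)}}.$$

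The right side is at least $2$, because $\log(1/\delta)\le m$ and $T$ is large. By the definition of $k$, it follows that $G<n$ and $k\le4n/(GT)$. In particular, $G\ge\ln(1/\delta)/(8\varepsilon)$. Therefore
$$n\ge\frac{kGT}{4}\ge\frac{c\,T^{3/2}\sqrt{m\log(1/\delta)}}{\varepsilon}.$$
Substituting the values of $m$ and $T$ proves the theorem. ∎
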